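\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mk}{\mathfrak k}
\newcommand{\mn}{\mathfrak n}
\newcommand{\ms}{\mathfrak s}
\newcommand{\ma}{\mathfrak a}
\newcommand{\dd}{{\rm d}}
\newcommand{\lc}{\nabla^g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Local Weyl-Einstein structures]{Local Weyl-Einstein structures on solvable Lie groups and homogeneous spaces}
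\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected conformal manifold of dimension at least $3$ carries only finitely many non-closed Weyl-Einstein structures, and that each of them is preserved by all local conformal vector fields. We deduce that a locally homogeneous metric whose conformal class carries such a structure has positive Ricci curvature, and that the Lee form is Killing. No compactness, completeness or invariance is assumed. As an application, a Weyl-Einstein structure defined on any open subset of a solvable Riemannian Lie group is closed, and if the group is unimodular, then its metric is flat. In particular, non-abelian nilpotent conformal Lie groups carry no Weyl-Einstein structures, even locally. This answers a question of del Barco, Moroianu and Schichl.
\end{abstract}

\maketitle

\section{Introduction}

A Weyl-Einstein structure on a conformal manifold is a torsion-free conformal connection whose symmetrized Ricci tensor is pure trace. It is called closed if it is locally the Levi-Civita connection of an Einstein metric. On compact manifolds, the theory rests on a result of Tod \cite{To92} and Gauduchon \cite{Ga95}: for a suitable metric in the conformal class, the Lee form is dual to a Killing field.

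Using this result, del Barco, Moroianu and Schichl \cite[Theorem 4.1 and Corollary 4.2]{BMS} showed that the quotient of a solvable Riemannian Lie group $(G,g)$ by a co-compact lattice carries a Weyl-Einstein structure only if $g$ is flat. On the group itself they considered left-invariant structures, which they excluded in the non-abelian nilpotent case and classified in the almost abelian case. They left open whether a non-abelian nilpotent conformal Lie group can carry any Weyl-Einstein structure at all.

Our aim is to show that their theorem is a purely local fact. We prove that \emph{a non-empty open subset of a unimodular solvable Riemannian Lie group carries a Weyl-Einstein structure if and only if the metric is flat} (Theorem \ref{th:unimod}). Nilpotent groups and groups with lattices are unimodular, so this answers the question and contains the compact case. Without unimodularity, we show that every local Weyl-Einstein structure on a solvable group is closed, and we reduce both the local and the global existence problem to the left-invariant one (Theorem \ref{th:solv}).

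The main new ingredient holds in every conformal class: \emph{a connected conformal manifold of dimension $n\ge3$ carries only finitely many non-closed Weyl-Einstein structures} (Theorem \ref{th:finite}). Such a structure therefore inherits all infinitesimal symmetries of the conformal class. From this we obtain a local version of the Gauduchon--Tod theorem: \emph{on a locally homogeneous Riemannian manifold, the Lee form of any non-closed Weyl-Einstein structure is Killing, and its existence forces the Ricci curvature to be positive} (Theorem \ref{th:hom}). In particular, no open subset of a non-compact homogeneous space carries a non-closed Weyl-Einstein structure.

The local problem in a fixed conformal class was studied by Eastwood and Tod \cite{ET97,ET00}. They prolonged the equation to a closed system, showed that it need not have local solutions, and proved that its solutions are closed in the conformally flat case; see also the survey \cite{CP99}. Non-closed structures on self-dual Einstein $4$-manifolds were described by Apostolov and Gauduchon \cite{AG02}. On homogeneous spaces, globally defined conformal Einstein metrics were studied by Petersen and Wylie \cite{PW22}. For left-invariant Lee forms, the equation is the quasi-Einstein equation with parameter $2-n$. Valiyakath \cite{Va26} and Araujo and Valiyakath \cite{AV26} studied its left-invariant solutions on unimodular solvable groups and on extensions of nilpotent groups by a normal derivation. In those two papers the invariance of the solution is a hypothesis.

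Section \ref{s:prelim} contains preliminary material. The finiteness theorem is proved in Section \ref{s:finite}, by analytic continuation along complex null geodesics. Section \ref{s:hom} deals with locally homogeneous manifolds, and Section \ref{s:solv} with solvable and nilpotent groups.

\section{Preliminaries on Weyl-Einstein structures}\label{s:prelim}

Throughout the paper, $M$ is a connected smooth manifold of dimension $n\geq3$, and
\[
m:=n-2.
\]
A Riemannian metric $g=\la\cdot,\cdot\ra$ is used to identify vectors with $1$-forms, and symmetric $2$-tensors with endomorphisms. Its Levi-Civita connection is $\lc$ and its Ricci tensor is $\Ric$. For a $1$-form $\alpha$, we denote by $S_\alpha$ the symmetric part of $\lc\alpha$, so that $\lc\alpha=S_\alpha+\frac12\dd\alpha$. We set $|S|^2=\tr S^2$ for symmetric tensors, and $|F|^2=\sum_{i<j}F(e_i,e_j)^2$ for $2$-forms, where $\{e_i\}$ is an orthonormal basis.

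The trace-free part of a symmetric tensor $S$ is written $S_0$, and $\alpha\odot\beta:=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$. This product has rank at most $2<n$. Hence, for real or complex covectors,
\begin{equation}\label{eq:rank}
(\alpha\odot\beta)_0=0\quad\Longrightarrow\quad\alpha=0\ \text{ or }\ \beta=0.
\end{equation}
We will use the following standard formulas, valid for any vector field $X$ and $2$-form $F$:
\begin{align}
\dv S_X&=\Ric(X)+\dd\dv X-\tfrac12\delta\dd X,\label{eq:B1}\\
\dv(\lc_XX)&=\Ric(X,X)+X(\dv X)+|S_X|^2-\tfrac12|\dd X|^2,\label{eq:B2}\\
\dv(X\lrcorner F)&=\la\delta F,X\ra-\la F,\dd X\ra.\label{eq:B3}
\end{align}

Let $c$ be a conformal class and $g\in c$. The Weyl structures on $(M,c)$ are the connections
\[
\nabla_XY=\lc_XY+\theta(X)Y+\theta(Y)X-\la X,Y\ra\theta,
\]
where $\theta$ is a $1$-form, the \emph{Lee form} of $\nabla$ with respect to $g$. Replacing $g$ by $e^{2f}g$ changes $\theta$ into $\theta-\dd f$. The \emph{Faraday form} $F:=\dd\theta$ thus depends only on $\nabla$, and $\nabla$ is \emph{closed} if $F$ vanishes identically. The structure is Weyl-Einstein if and only if
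\begin{equation}\label{eq:WE}
\Ric=m(S_\theta-\theta\otimes\theta)+\lambda g
\end{equation}
for some function $\lambda$. This condition does not depend on $g\in c$ (see \cite[Section 2]{BMS}).

The following regularity statement is proved by the method of DeTurck and Kazdan \cite{DK81}.

\begin{lem}\label{lem:analytic}
Assume that $(M,c)$ carries a Weyl-Einstein structure. Around each point there are a metric $g\in c$ and a chart in which $g$ and the Lee forms of all Weyl-Einstein structures are real analytic. Consequently, a Weyl-Einstein structure on $M$ is determined by its germ at any point, and it is closed if this germ is closed.
\end{lem}

\begin{proof}
On a small ball, the conformal Laplacian has positive first Dirichlet eigenvalue, so it annihilates some positive function. We can thus take $g$ scalar-flat, and we choose harmonic coordinates for $g$. By \eqref{eq:WE} and the contracted Bianchi identity, every Weyl-Einstein Lee form satisfies
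\[
\Ric=m(S_\theta-\theta\otimes\theta)_0,\qquad \dv(S_\theta-\theta\otimes\theta)_0=0.
\]
In our coordinates this is an analytic second order system for $(g,\theta)$. The first equation contains no second derivatives of $\theta$, so the principal symbol is block triangular. Up to non-zero constants, its diagonal blocks are $|\xi|^2\Id$ and $|\xi|^2\Id+(1-\frac2n)\xi\otimes\xi$. The system is therefore elliptic, and its smooth solutions are analytic \cite{Mo58}. The last assertion follows because $M$ is connected.
\end{proof}

\begin{lem}\label{lem:sameF}
Two distinct Weyl-Einstein structures on $(M,c)$ with the same Faraday form are closed.
\end{lem}

\begin{proof}
On a suitable open set, their Lee forms are $\theta$ and $\theta-\dd v/v$, where $v>0$ and $\alpha:=\dd v$ has no zeros. Choose $g\in c$ with $|\alpha|=1$. Subtracting the two equations \eqref{eq:WE} gives $\lc\alpha=2\theta\odot\alpha+fg$ for some function $f$. Since $\lc_\alpha\alpha=0$, there is a function $a$ such that
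\[
\theta=a\alpha,\qquad \lc\alpha=2a(\alpha\otimes\alpha-g).
\]
For $X\perp\alpha$, formula \eqref{eq:B1} applied to $\alpha$ yields
\[
\Ric(\alpha,X)=-2X(a)+2(n-1)X(a)=2mX(a),
\]
whereas \eqref{eq:WE} yields $\Ric(\alpha,X)=\frac m2X(a)$. Hence $X(a)=0$, and $F=\dd a\wedge\alpha=0$ on this open set. We conclude by Lemma \ref{lem:analytic}.
\end{proof}

\section{Non-closed Weyl-Einstein structures in a conformal class}\label{s:finite}

This section is devoted to the following result.

\begin{theorem}\label{th:finite}
A connected conformal manifold $(M,c)$ of dimension $n\ge3$ carries only finitely many non-closed Weyl-Einstein structures. Each of them is preserved by every conformal vector field defined on an open subset of $M$.
\end{theorem}

We first parametrize the complex germs of solutions by an algebraic variety. Along a curve in this variety the Lee form is meromorphic, and an analysis of its poles, in the spirit of the Painlev\'e test, shows that the Faraday form has none. The Faraday form is then constant along the curve.

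In the next three lemmas, $g$ is a holomorphic metric near $0\in\C^n$, the coordinates are $y=(y_1,\dots,y_n)$, and a \emph{solution} is a holomorphic $1$-form $\theta$ satisfying
\begin{equation}\label{eq:hol}
\big(S_\theta-\theta\otimes\theta-\tfrac1m\Ric\big)_0=0.
\end{equation}
The first lemma is a soft form of the prolongation carried out in \cite{ET97}.

\begin{lem}\label{lem:variety}
There exist an algebraic set $\mathcal X\subset\C^N$ and $1$-forms $\theta_w(y)$, holomorphic in $(w,y)$ near $\C^N\times\{0\}$, with the following properties. The Taylor coefficients of $\theta_w$ at $y=0$ are polynomials in $w$, and the germs of solutions at $0$ are exactly the $\theta_w$ with $w\in\mathcal X$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:hol} twice, we get a linear system for the third derivatives of $\theta$, whose right hand side is polynomial in the $2$-jet $J\in\C^N$ of $\theta$. At $y=0$, the kernel of this system is the space of homogeneous cubic conformal vector fields of the flat metric $g(0)$. This space is zero, as $n\geq3$. Using a holomorphic left inverse, we see that the $2$-jet of every solution satisfies a fixed system
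\[
\partial_iJ=\Phi_i(y,J),\qquad i=1,\dots,n,
\]
where the $\Phi_i$ are polynomial in $J$, with coefficients holomorphic near $y=0$.

For $w\in\C^N$, let $J_w(y)$ be the value at $s=1$ of the solution of the ordinary differential equation $J'(s)=\sum_iy_i\Phi_i(sy,J(s))$ with $J(0)=w$. It is holomorphic near $\C^N\times\{0\}$ and satisfies
\[
\sum_iy_i\partial_iJ_w=\sum_iy_i\Phi_i(y,J_w).
\]
By induction on the degree, its Taylor coefficients are polynomials in $w$. Let $\theta_w$ be the component of order zero of $J_w$. A solution with $2$-jet $w$ at $0$ coincides with $\theta_w$. Finally, $\theta_w$ is a solution if and only if all Taylor coefficients of the left hand side of \eqref{eq:hol} vanish, and these are polynomials in $w$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $C$ be a compact connected Riemann surface, $\Delta\subset C$ an open disc, and $U$ a small ball around $0\in\C^n$. Let $\theta_t$, $t\in\Delta$, be solutions on $U$ such that $\theta_t(y)$ is holomorphic on $\Delta\times U$. Assume that every Taylor coefficient of $\theta_t$ at $0$ extends to a meromorphic function of $t\in C$. Then $\theta_t(y)$ extends meromorphically to $C\times U'$, for some non-empty connected open set $U'\subset U$.
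\end{lem}

\begin{proof}
Fix a holomorphic orthonormal frame on $U$, and let $\theta_{t,i}$ be the components of $\theta_t$. The frame identifies the bundle $\pi:\mathcal N\to U$ of non-zero null vectors with $U\times Q$, where $Q=\{\xi\in\C^n\setminus\{0\}:\sum\xi_i^2=0\}$.

Call a holomorphic map $f$ from a complex manifold $W$ to $U$ \emph{tame} if, for every $i$ and every multi-index $I$, the function
\[
(t,z)\mapsto(\partial_y^I\theta_{t,i})(f(z))
\]
extends meromorphically from $\Delta\times W$ to $C\times W$. Such extensions are unique, so tameness is a local property on $W$. By assumption, the constant map $0$ is tame. We will propagate tameness along null geodesics.

\emph{Step 1.} Let $\Omega\subset\mathcal N$ be the open set of vectors $q$ such that the geodesic $\gamma$ with $\gamma'(0)=q$ is defined in $U$ on $[-1,0]$. Define the holomorphic map $\psi:\Omega\to\mathcal N$ by $\psi(q)=\gamma'(-1)$. Since $\gamma'$ is null, \eqref{eq:hol} shows that $x(s):=\theta_t(\gamma'(s))$ satisfies the Riccati equation
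\[
x'=x^2+\tfrac1m\Ric(\gamma',\gamma').
\]
Thus $u(s):=\exp(-\int_{-1}^sx)$ solves the linear equation $u''=-\frac1m\Ric(\gamma',\gamma')u$, which does not involve $t$, with $u(-1)=1$ and $u'(-1)=-x(-1)$. As $x(0)=-u'(0)/u(0)$, we obtain
\begin{equation}\label{eq:mobius}
\theta_t(q)=\frac{a_1(q)\,\theta_t(\psi(q))+a_2(q)}{a_3(q)\,\theta_t(\psi(q))+a_4(q)}.
\end{equation}
Here the $a_j$ are holomorphic on $\Omega$ and independent of $t$. The denominator equals $u(0)$, so it has no zeros on $\Delta\times\Omega$.

\emph{Step 2.} A linear form $\ell$ on $\C^n$ is determined by the $2$-jet of $\ell|_Q$ at any point $\xi_0\in Q$. Indeed, if the $1$-jet vanishes, then $\ell$ vanishes on $T_{\xi_0}Q=\xi_0^\perp$, so it is a multiple of $\la\xi_0,\cdot\ra$. For $\xi\in Q$ we have $\la\xi_0,\xi\ra=-\frac12\la\xi-\xi_0,\xi-\xi_0\ra$. This function has non-zero $2$-jet at $\xi_0$, because the metric has rank $n-2>0$ on $\xi_0^\perp$.

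Hence, locally on $Q$, the coefficients of $\ell$ are linear combinations of the derivatives of $\ell|_Q$ of order at most $2$, with holomorphic coefficients. It follows that, locally on $\mathcal N$, each $(\partial^I_y\theta_{t,i})(\pi(q))$ is a linear combination of finitely many derivatives of the function $q\mapsto\theta_t(q)$, with holomorphic coefficients independent of $t$.

Let us compute these derivatives by means of \eqref{eq:mobius}. Locally on $\Omega$, we find that $(\partial^I_y\theta_{t,i})(\pi(q))$ is a polynomial in finitely many of the functions $(\partial^{I'}_y\theta_{t,j})(\pi(\psi(q)))$, with coefficients holomorphic in $q$, divided by a power of the denominator of \eqref{eq:mobius}. Since this denominator does not vanish for $t\in\Delta$, we conclude that for every holomorphic map $q:W\to\Omega$,
\begin{equation}\label{eq:tame}
\pi\circ\psi\circ q\ \text{ is tame}\quad\Longrightarrow\quad\pi\circ q\ \text{ is tame}.
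\end{equation}

\emph{Step 3.} Since $Q$ spans $\C^n$, there is a holomorphic frame $Z_1,\dots,Z_n$ of null vector fields on $U$. For $z\in\C^n$ near $0$, set
\[
f_0(z):=0,\qquad f_k(z):=\exp_{f_{k-1}(z)}(z_kZ_k),\quad k=1,\dots,n.
\]
The differential of $f_n$ at $0$ is invertible. Choose a small ball $W$, close to $0$ and disjoint from the coordinate hyperplanes, which $f_n$ maps biholomorphically onto an open set $U'$. Let $q_k(z)\in\Omega$ be the final velocity of the geodesic defining $f_k(z)$. Then $\pi\circ q_k=f_k$ and $\pi\circ\psi\circ q_k=f_{k-1}$ on $W$. By \eqref{eq:tame} and induction, $f_n|_W$ is tame, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:poles}
Under the assumptions of Lemma \ref{lem:extend}, the $2$-form $\dd\theta_t$ on $U$ is independent of $t\in\Delta$.
\end{lem}

\begin{proof}
Let $\theta$ be the meromorphic extension to $C\times U'$. It still satisfies \eqref{eq:hol}, where all derivatives, including $\dd$ below, are taken with respect to $y$.

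Near a generic point of an irreducible component of its polar divisor, this divisor is a smooth hypersurface with reduced equation $u=0$. There we can write $\theta=\eta/u^k$, where $k\ge1$ and $\eta$ is holomorphic and nowhere zero. We multiply \eqref{eq:hol} by $u^{2k}$ and restrict to $\{u=0\}$. If $k\geq2$ we get $(\eta\otimes\eta)_0=0$, contradicting \eqref{eq:rank}. So $k=1$, and we get
\[
\big(\eta\odot(\eta+\dd u)\big)_0=0\qquad\text{on }\{u=0\}.
\]
By \eqref{eq:rank}, the components of $\eta+\dd u$ vanish on $\{u=0\}$. Therefore $\theta+\dd u/u$ is holomorphic near the chosen point, and so is its differential $\dd\theta$.

The components of $\dd\theta$ are thus meromorphic functions on $C\times U'$ with empty polar divisor, that is, holomorphic functions. As $C$ is compact and connected, they do not depend on $t$. By the identity theorem, the same holds on $\Delta\times U$.
\end{proof}

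\begin{proof}[Proof of Theorem \ref{th:finite}]
We may assume that a Weyl-Einstein structure exists. Choose a metric and a chart as in Lemma \ref{lem:analytic}, and extend the metric holomorphically to a neighbourhood of $0\in\C^n$. Every Weyl-Einstein structure on $M$ then defines a germ of solution of \eqref{eq:hol}.

We claim that the germ $\dd\theta_w$ is constant on each irreducible component of the set $\mathcal X$ of Lemma \ref{lem:variety}. Any two distinct points of a component lie on an irreducible algebraic curve contained in it \cite[\S6]{Mu70}. Let $C$ be the normalization of the projective closure of this curve. Then $w=w(t)$ is meromorphic on $C$, and so are all Taylor coefficients of $\theta_{w(t)}$ at $0$. Lemma \ref{lem:poles} applies to a small disc $\Delta$ away from the poles of $w$ and a small ball $U$. The Taylor coefficients of $\dd\theta_{w(t)}$ are thus constant on $\Delta$, and hence on $C$. This proves the claim.

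Since $\mathcal X$ has finitely many components, only finitely many germs of Faraday forms occur. By Lemmas \ref{lem:analytic} and \ref{lem:sameF}, each of them belongs to at most one non-closed Weyl-Einstein structure on $M$. This gives the first assertion.

Now let $\nabla$ be a non-closed Weyl-Einstein structure, and let $\varphi_s$ be the flow of a local conformal vector field, defined for small $s$ on a ball $V$. By Lemma \ref{lem:analytic}, the Weyl-Einstein structures $\varphi_s^*\nabla$ on $V$ are non-closed. They depend continuously on $s$ and lie in a finite set, so they are all equal to $\nabla$.
\end{proof}

\begin{re}
Both assertions fail for closed structures, as the Lee forms $-\dd\log(a+|y|^2)$, $a>0$, on Euclidean space show. The proof gives no explicit bound for the number of non-closed structures.
\end{re}

\section{Weyl-Einstein structures on locally homogeneous manifolds}\label{s:hom}

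A Riemannian manifold is \emph{locally homogeneous} if every point has a neighbourhood whose Killing fields span all its tangent spaces. Connected open subsets of homogeneous spaces are examples.

\begin{theorem}\label{th:hom}
Let $(M,g)$ be a connected locally homogeneous manifold of dimension $n\geq3$, not necessarily complete. Let $\theta$ be the Lee form, with respect to $g$, of a non-closed Weyl-Einstein structure on $(M,[g])$. Then $\theta$ is a Killing field of constant length, and
\begin{equation}\label{eq:ricpos}
\Ric=\tfrac\kappa2\,g+(n-2)\big(|\theta|^2g-\theta\otimes\theta\big)
\end{equation}
for some constant $\kappa>0$. In particular, $\Ric$ is positive definite. Moreover, $(M,[g])$ carries exactly two non-closed Weyl-Einstein structures, with Lee forms $\pm\theta$.
\end{theorem}

We work on a small neighbourhood of a point $o$, with a Lie algebra $\mg$ of Killing fields spanning every tangent space. A tensor is called \emph{invariant} if its Lie derivatives along $\mg$ vanish. Invariant functions are constant.

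Let $\mk_x\subset\mg$ be the subalgebra of fields vanishing at $x$. For $0\ne K\in\mk_x$, the map $\ad_K$ is non-zero and skew-symmetric for the Euclidean norm on $\mg$ given by $|K'_x|^2+|(\lc K')_x|^2$. Hence $\tr\ad_K=0$, and the Killing form of $\mg$ is negative definite on $\mk_x$. The nilradical $\mn$ of $\mg$ lies in the kernel of the Killing form, so evaluation at $x$ maps it isomorphically onto a subspace $\mn_x\subset T_xM$. Recall also that $\mg/\mn$ is reductive.

A linear form $\chi$ on $\mg$ which vanishes on $[\mg,\mg]+\mk_o$ vanishes on all the subalgebras $\mk_x$, since they are conjugate. It therefore defines a closed invariant $1$-form, which takes the constant value $\chi(K)$ on each $K\in\mg$. We denote by $\omega$ the form obtained from $\chi(K)=\tr\ad_K$. It vanishes on $\mn_x$.

\begin{lem}\label{lem:div}
If $X$ is an invariant vector field and $\{e_i\}$ is an orthonormal basis of $\mn_x$, then
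\[
\dv X=\omega(X)=\textstyle\sum_i\la\lc_{e_i}X,e_i\ra.
\]
\end{lem}

\begin{proof}
Take $K\in\mg$ with $K_x=X_x$. For $K'\in\mg$ we have $[X,K']=0$, so $[K,K']=\lc_{K'}(X-K)$ at $x$. Thus $\ad_K$ preserves $\mk_x$ and induces $\lc(X-K)$ on $\mg/\mk_x=T_xM$. Its trace on $\mk_x$ is zero, because it is skew-symmetric for the Killing form. Its trace on the reductive algebra $\mg/\mn$ is zero as well. So $\tr\ad_K$ equals the trace of $\lc(X-K)$ both on $T_xM$ and on $\mn_x$. The skew-symmetric tensor $\lc K$ contributes to neither trace.
\end{proof}

\begin{lem}\label{lem:ident}
Let $\theta$ be an invariant solution of \eqref{eq:WE}, let $F=\dd\theta$, and define the constant
\[
\kappa:=2\big(\lambda-m|\theta|^2-\omega(\theta)\big).
\]
For every invariant vector field $X$ and every closed invariant $1$-form $\zeta$,
\begin{align}
\Ric(X,X)&=\omega(\lc_XX)-|S_X|^2+\tfrac12|\dd X|^2,\label{eq:I1}\\
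|\lc\zeta|^2&=m\la\theta,\zeta\ra^2-\lambda|\zeta|^2,\label{eq:I2}\\
\la F,\dd X\ra+F(X,\omega)&=(m-2)F(\theta,X)+\kappa\la\theta,X\ra.\label{eq:I3}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{eq:I1} follows from \eqref{eq:B2} and Lemma \ref{lem:div}. Since $\zeta$ is closed and of constant length, $\lc_\zeta\zeta=0$, so $S_\theta(\zeta,\zeta)=-\la\theta,\lc_\zeta\zeta\ra=0$. Comparing \eqref{eq:I1} with \eqref{eq:WE} gives \eqref{eq:I2}.

The scalar curvature and $\lambda$ are constant, so $S_\theta-\theta\otimes\theta$ is divergence-free. As $|\theta|$ is constant, $\lc_\theta\theta=2S_\theta(\theta)=\theta\lrcorner F$. By \eqref{eq:B1},
\[
0=\Ric(\theta)-\tfrac12\delta F-\omega(\theta)\theta-\theta\lrcorner F.
\]
Substituting $\Ric(\theta)=\frac m2\theta\lrcorner F+(\lambda-m|\theta|^2)\theta$, we obtain $\delta F=(m-2)\theta\lrcorner F+\kappa\theta$. Now \eqref{eq:I3} follows from \eqref{eq:B3} and Lemma \ref{lem:div}.
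\end{proof}

The next two lemmas show together that a non-closed invariant solution can exist only if $\omega=0$.

\begin{lem}\label{lem:reduce}
If $\omega\neq0$ and there is a non-closed invariant solution $\theta$ of \eqref{eq:WE}, then $\dim\mn=n-1$.
\end{lem}

\begin{proof}
Write $\omega=-\tau\nu$ with $\tau>0$ and $|\nu|=1$. The tensor $B:=-\lc\nu$ is symmetric, with $B\nu=0$ and $\tr B=\tau$. Decompose $\theta=h\nu+\eta$ with $\eta\perp\nu$. Since $F=\dd\eta\neq0$, we have $\eta\ne0$. Set
\[
r:=|\eta|^2,\qquad e:=\eta/\sqrt r,\qquad b:=\la Be,e\ra,\qquad\varepsilon:=\tau-mh.
\]
From $\la\lc_\eta\eta,\nu\ra=br$ and $\la\lc_\nu\eta,\eta\ra=0$ we get
\begin{equation}\label{eq:mixed}
F(\eta,\nu)=2S_\eta(\eta,\nu)=br.
\end{equation}
Equation \eqref{eq:I3} for $X=\nu$ and $X=\eta$, and \eqref{eq:I2} for $\zeta=\nu$, become
\begin{gather}
\kappa h=-(m-2)br,\qquad |F|^2=r\big(\kappa+b(\varepsilon+2h)\big),\label{eq:R1}\\
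|B|^2=mh^2-\lambda=\tau h-\tfrac\kappa2-mr.\label{eq:R2}
\end{gather}
By \eqref{eq:WE}, $\Ric(\eta,\eta)=r(\lambda-mr-mhb)=r(\frac\kappa2-\varepsilon h-mhb)$. By \eqref{eq:I1}, the same quantity equals $-\tau br-|S_\eta|^2+\frac12|F|^2$. Hence
\[
2|S_\eta|^2=r\big(b^2+(2h-b)(b+\varepsilon)\big).
\]
According to \eqref{eq:mixed}, both $|F|^2$ and $2|S_\eta|^2$ are at least $b^2r$. Therefore
\begin{equation}\label{eq:R3}
\kappa\geq b(b-\varepsilon-2h),\qquad(2h-b)(b+\varepsilon)\geq0.
\end{equation}
On $\nu^\perp$, which has dimension $m+1$, \eqref{eq:R2} gives
\begin{equation}\label{eq:R4}
(b-h)^2\leq|B-h\Id|^2=h(h-\varepsilon)-\tfrac\kappa2-mr.
\end{equation}
Combining \eqref{eq:R3} and \eqref{eq:R4}, we find
\[
0<mr\leq2b(2h-b)-\tfrac12(2h-b)(b+\varepsilon)\leq2b(2h-b).
\]
Thus $h\neq0$ and $0<b/h<2$. Then \eqref{eq:R1} and \eqref{eq:R2} give
\begin{equation}\label{eq:R5}
\tau h-|B|^2=\frac\kappa2+mr=r\Big(m-\frac{(m-2)b}{2h}\Big)>0.
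\end{equation}
In particular $h>0$. We rescale $g$ by a constant so that $h=1$. Then
\begin{equation}\label{eq:R6}
0<b<2,\qquad b+\varepsilon\ge0,\qquad|B|^2<\tau=m+\varepsilon,\qquad|B-\Id|^2<1-\varepsilon.
\end{equation}

Let $k:=\dim\mn$. Since $\mn_o\perp\nu$, we have $k\le m+1$. Lemma \ref{lem:div} and the Cauchy--Schwarz inequality give $\tau^2\leq k|B|^2$, whence $k>\tau$. We claim that $\tau\geq m-1$. This is clear for $m=1$. For $m\geq2$ we have $\kappa\leq0$ by \eqref{eq:R1}, so $b\leq\varepsilon+2$ by \eqref{eq:R3}. Together with $b+\varepsilon\geq0$, this gives $\varepsilon\geq-1$, as claimed. Consequently $k\geq m$.

Suppose that $k=m$. Then $\mk_o$ acts on the plane $\mg/(\mk_o+\mn)\simeq\mn_o^\perp$ by skew-symmetric maps which annihilate $\nu$, so it acts trivially. Hence $\mk_o+\mn$ is an ideal. The quotient is reductive of dimension $2$, and thus abelian. Its dual provides a $2$-dimensional space of closed invariant $1$-forms. Applying \eqref{eq:I2} to a non-zero one orthogonal to $\theta$, we get $\lambda\leq0$. However, $\lambda=m-|B|^2>k-\tau>0$. This contradiction shows that $k=m+1$.
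\end{proof}

\begin{lem}\label{lem:rankone}
If $\omega\neq0$ and $\dim\mn=n-1$, then every invariant solution of \eqref{eq:WE} is closed.
\end{lem}

\begin{proof}
Assume that $\theta$ is a non-closed invariant solution. We keep the notation of the previous proof, with $h=1$.

We may replace $\mg$ by the subalgebra $\R K\oplus\mn$, where $K_o=\nu_o$; this does not change $\omega$. A neighbourhood of $o$ is then identified with an open subset of a Lie group, and invariant tensors with left-invariant ones. The Lie algebra of left-invariant fields is an orthogonal sum $\R\nu\oplus\mh$, where $\mh$ is a nilpotent ideal. Let $D:=\ad_\nu|_\mh$. By the Koszul formula, $-S_X$ is the symmetric part of $\ad_X$ for every left-invariant $X$. In particular, $B$ is the symmetric part of $D$.

For an orthonormal basis $\{e_i\}$ of $\mh$ and $X,Y\in\mh$, define
\begin{gather*}
\sigma:=\tfrac12\sum_{i<j}|[e_i,e_j]|^2,\qquad P_1(X,Y):=\sum_i\la[X,e_i],[Y,e_i]\ra,\\
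P_2(X,Y):=\sum_{i<j}\la X,[e_i,e_j]\ra\la Y,[e_i,e_j]\ra.
\end{gather*}
Since $\mh$ is nilpotent, $\tr(\ad_X\ad_Y)=0$. The inner product of the symmetric parts of $\ad_X|_\mh$ and $\ad_Y|_\mh$ is therefore $\frac12P_1(X,Y)$. From this and the definitions we obtain
\begin{equation}\label{eq:bounds}
0\leq P_j(Y,Y)\leq2\sigma|Y|^2\quad(j=1,2),\qquad|\la[Y,e],e\ra|\leq\sqrt\sigma\,|Y|.
\end{equation}
Consider the vectors
\[
u:=D^*e,\qquad v:=2e-De,
\]
which satisfy $\la u,e\ra=b>0$ and $\la v,e\ra=2-b>0$. We will derive upper bounds for $|u|$ and $|v|$ whose sum is less than $2$.

\emph{Step 1: equations for $u$ and $v$.} Let $Y\in\mh$. The tensor $E:=S_\theta-\theta\otimes\theta$ is divergence-free, and $E(\nu,Y)=-\frac12\sqrt r\la v,Y\ra$. Moreover, $\dv B=-\Ric(\nu)$ by \eqref{eq:B1}. Applying Lemma \ref{lem:div} to the fields $E(Y)$ and $BY$, we get
\begin{equation}\label{eq:pair}
\la E,S_Y\ra=-\tau E(\nu,Y),\qquad\la B,S_Y\ra=\Ric(\nu,Y)=mE(\nu,Y).
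\end{equation}
If $\mh$ were abelian, then $\la B,S_Y\ra$ would vanish for all $Y$, forcing $v=0$. Hence $\dim\mh\geq3$, that is, $m\geq2$.

We now add the two equations in \eqref{eq:pair}, using $E+B=S_\eta-\theta\otimes\theta$ and
\[
\la S_\eta,S_Y\ra=\tfrac12P_1(\eta,Y)+\tfrac12\la D\eta,DY\ra,\qquad S_Y(\theta,\theta)=\la\eta,DY\ra-\la[Y,\eta],\eta\ra.
\]
The result is
\begin{equation}\label{eq:v}
\la v,(D+\varepsilon)Y\ra=P_1(e,Y)+2\sqrt r\,\la[Y,e],e\ra.
\end{equation}
Next, $F=-\la\eta,[\cdot,\cdot]\ra$, so $\la F,\dd Y\ra=\la D^*\eta,D^*Y\ra+P_2(\eta,Y)$. Since $\kappa=-(m-2)br$, equation \eqref{eq:I3} for $X=Y$ reads
\begin{equation}\label{eq:u}
\la(2+\varepsilon-D)u,Y\ra=P_2(e,Y)+(m-2)\big(br\la e,Y\ra-\sqrt r\,\la[Y,e],e\ra\big).
\end{equation}

\emph{Step 2: the scalar curvature.} The formula for left-invariant metrics \cite[7.39]{Be87} gives $\Scal=-\sigma-|B|^2-\tau^2$. The trace of \eqref{eq:WE} gives $\Scal=-m(\tau+1+r)+(m+2)(m-|B|^2)$. Eliminating $|B|^2$ by \eqref{eq:R5}, we get
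\begin{equation}\label{eq:sigma}
\varepsilon(1-\varepsilon)=\sigma+(m+2)r+\rho,\qquad\rho:=\tfrac12(m+1)(m-2)(2-b)r\geq0.
\end{equation}
In particular $0<\varepsilon<1$.

\emph{Step 3: estimates.} Let $x$ and $y$ be the distances from $1$ to the smallest and to the largest eigenvalue of $B|_\mh$, respectively. By \eqref{eq:R6},
\[
(1-x)\Id\leq B|_\mh\leq(1+y)\Id,\qquad x^2+y^2<1-\varepsilon.
\]
Take $Y=v$ in \eqref{eq:v}. By \eqref{eq:bounds} and \eqref{eq:sigma},
\begin{equation}\label{eq:estv}
(1+\varepsilon-x)|v|\leq2\sigma+2\sqrt{r\sigma}\leq\tfrac73\sigma+3r\leq\tfrac73\varepsilon(1-\varepsilon).
\end{equation}

Taking $Y=e$ in \eqref{eq:u} gives $|u|^2\leq(2+\varepsilon)b$. Also $(b-1)^2<1-\varepsilon$ by \eqref{eq:R6}, so $\varepsilon<b(2-b)<2(2-b)$. The component $u^\perp=u-be$ of $u$ orthogonal to $e$ thus satisfies
\[
\frac{|u^\perp|^2}{|u|^2}\leq1-\frac b{2+\varepsilon}\leq\frac32(2-b).
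\]
By \eqref{eq:bounds}, it follows that
\[
(m-2)\sqrt r\,|\la[u,e],e\ra|\leq(m-2)\sqrt{r\sigma}\,|u^\perp|\leq\sqrt{3\sigma\rho}\,|u|.
\]
Now take $Y=u$ in \eqref{eq:u}. Since $\sqrt{3\sigma\rho}\leq\frac13\sigma+\frac94\rho$, we obtain
\begin{equation}\label{eq:estu}
(1+\varepsilon-y)|u|\leq2\sigma+2(m-2)r+\sqrt{3\sigma\rho}\leq\tfrac73\varepsilon(1-\varepsilon).
\end{equation}

The larger of $x,y$ is at most $\sqrt{1-\varepsilon}\leq1-\frac\varepsilon2$. The smaller is at most $\sqrt{(1-\varepsilon)/2}\leq\frac34(1-\frac\varepsilon2)$. So \eqref{eq:estv} and \eqref{eq:estu} give
\[
2=\la u+v,e\ra\leq|u|+|v|\leq\frac73\,\varepsilon(1-\varepsilon)\Big(\frac2{3\varepsilon}+\frac8{2+11\varepsilon}\Big).
\]
Clearing denominators yields $161\varepsilon^2-48\varepsilon+4\leq0$. This is impossible, since the discriminant $48^2-16\cdot161$ is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hom}]
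We work near an arbitrary point. There $\theta$ is invariant by Theorem \ref{th:finite}, and non-closed by Lemma \ref{lem:analytic}. Lemmas \ref{lem:reduce} and \ref{lem:rankone} show that $\omega=0$.

The rest of the argument is the usual one for unimodular groups (compare \cite[Lemma 5.1]{AV26}). Equation \eqref{eq:I3} with $X=\theta$ gives $|F|^2=\kappa|\theta|^2$, so $\kappa>0$. By \eqref{eq:WE},
\[
\Ric(\theta,\theta)=(\lambda-m|\theta|^2)|\theta|^2=\tfrac12|F|^2,
\]
so \eqref{eq:I1} yields $S_\theta=0$. Equation \eqref{eq:WE} then reduces to \eqref{eq:ricpos}, and it holds for $-\theta$ as well.

If $\theta'$ is the Lee form of any non-closed Weyl-Einstein structure, then \eqref{eq:ricpos} for $\theta$ and $\theta'$ gives $\big((\theta-\theta')\odot(\theta+\theta')\big)_0=0$. By \eqref{eq:rank}, $\theta'=\pm\theta$ at each point. The sign is constant because $\theta$ has no zeros.
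\end{proof}

The Ricci eigenvalues of a connected locally homogeneous manifold are constant, so Myers' theorem gives the following consequence.

\begin{co}\label{cor:compact}
Let $(M,g)$ be a connected, complete, locally homogeneous manifold of dimension $n\geq3$. If some open subset of $(M,[g])$ carries a non-closed Weyl-Einstein structure, then $M$ is compact and has finite fundamental group.
\end{co}

This case does occur, for instance on suitable Berger spheres \cite{CP99}.

\section{Weyl-Einstein structures on solvable and nilpotent Lie groups}\label{s:solv}

We now return to left-invariant metrics on solvable Lie groups, and recall two classical facts. Such a metric is either flat or has negative scalar curvature \cite[Theorem 3.1]{Mi76}. If the group is unimodular, the metric cannot be Einstein with negative scalar curvature \cite[Corollary 3.3]{Do82}.

A Weyl structure on a Riemannian Lie group is called left-invariant if its Lee form is left-invariant.

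\begin{theorem}\label{th:solv}
Let $G$ be a simply connected solvable Lie group of dimension $n\geq3$, with a left-invariant metric $g$.
\begin{enumerate}
\item Every Weyl-Einstein structure on an open subset of $(G,[g])$ is closed.
\item Some non-empty open subset of $(G,[g])$ carries a Weyl-Einstein structure if and only if either $G$ carries a closed left-invariant one, or $(G,g)$ is isometric to $\R\times G_0$, where $G_0$ is a normal subgroup whose induced metric is Einstein with negative scalar curvature.
\item $(G,[g])$ carries a globally defined Weyl-Einstein structure if and only if it carries a closed left-invariant one.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from Theorem \ref{th:hom}, since the scalar curvature of $g$ is non-positive.

(2) For a nowhere vanishing function $u$, the form $-\dd u/u$ solves \eqref{eq:WE} if and only if
\begin{equation}\label{eq:scale}
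(m\lc\dd u+u\Ric)_0=0.
\end{equation}
If $g=\dd t^2+g_0$ and $g_0$ has Einstein constant $-ma^2$, then $u=\cos(at)$ solves \eqref{eq:scale}. So each of the two conditions is sufficient.

Conversely, assume that a local Weyl-Einstein structure exists. By (1), the space of germs of complex solutions of \eqref{eq:scale} at some point is non-zero. It is finite-dimensional \cite{BEG94}, and the solvable Lie algebra of right-invariant vector fields acts on it. By Lie's theorem there is a common eigenfunction $u$. It satisfies a linear first order system $K(u)=\chi(K)u$, so it has no zeros, and $-\dd u/u$ is invariant. This form extends to a closed left-invariant complex solution $\alpha+i\beta$ of \eqref{eq:WE}, with $\lambda\in\C$. If $\beta=0$ we are done, so assume $\beta\neq0$.

Let $\ms$ be the Lie algebra of $G$, and let $\ma:=[\ms,\ms]^\perp$ be the space of closed left-invariant $1$-forms. By the Koszul formula, $S_X$ vanishes on $\ma\times\ma$ for every $X\in\ms$. The imaginary part of \eqref{eq:WE} is
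\begin{equation}\label{eq:imag}
\lc\beta-2\alpha\odot\beta=\mu g,\qquad\mu\in\R,
\end{equation}
so $-2\alpha\odot\beta=\mu g$ on $\ma$.

If $\mu\neq0$, this forces $\ma=\R\beta$. By \eqref{eq:imag}, the derivation $\ad_\beta$ of $[\ms,\ms]$ then has symmetric part $-\mu\Id$. All its eigenvalues have real part $-\mu$, so none of them is a sum of two eigenvalues, and $[\ms,\ms]$ is abelian. Thus $(G,g)$ is a real hyperbolic space, and $\theta=0$ is a closed left-invariant solution.

If $\mu=0$, then $\alpha=0$ and $\beta$ is parallel. Since $\Ric(\beta)=0$, the real part of \eqref{eq:WE} gives
\begin{equation}\label{eq:prod}
\Ric=m(\beta\otimes\beta-a^2g),\qquad a:=|\beta|.
\end{equation}
Hence $(G,g)$ is isometric to $(\R\times G_0,\dd t^2+g_0)$, where $\beta=a\,\dd t$, the normal subgroup $G_0$ has Lie algebra $\beta^\perp$, and $g_0$ has Einstein constant $-ma^2$.

(3) A global Weyl-Einstein structure is exact by (1), so it gives a positive solution $u$ of \eqref{eq:scale} on $G$. By the proof of (2), we only need to treat the case \eqref{eq:prod}. The mixed components of \eqref{eq:scale} show that $u=p(t)+q$, where $q$ is a function on $G_0$. The remaining components give
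\[
\lc\dd q=(p''+a^2p+a^2q)g_0.
\]
Thus $p''+a^2p$ is constant, and after moving a constant from $p$ to $q$ we may assume that it vanishes. Then $p$ has a zero, so $q>0$.

The space of complex functions $f$ on $G$ with $\lc\dd f=f(a^2g-\beta\otimes\beta)$ is therefore non-zero. It is finite-dimensional and invariant under left translations. As before, Lie's theorem provides a closed left-invariant complex form $\theta=-\dd f/f$, which now satisfies
\[
\theta\otimes\theta-S_\theta=a^2g-\beta\otimes\beta.
\]
Restricting to $\ma$, we get $\theta(X)^2\geq0$ for all $X\in\ma$, so $\theta$ is real. By \eqref{eq:prod}, it solves \eqref{eq:WE}. The converse is obvious.
\end{proof}

\begin{re}
The local and global problems are different. By (2), the product of $\R$ with the complex hyperbolic plane carries local Weyl-Einstein structures. A global one would give a non-constant function $q$ on the second factor with Hessian $a^2qg_0$. All planes tangent to that factor and containing $\dd q$ would then have the same curvature, which is false.
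\end{re}

We can now prove the local form of \cite[Corollary 4.2]{BMS}.

\begin{theorem}\label{th:unimod}
Let $G$ be a connected unimodular solvable Lie group of dimension $n\geq3$, with a left-invariant metric $g$. A non-empty open subset of $(G,[g])$ carries a Weyl-Einstein structure if and only if $g$ is flat.
\end{theorem}

\begin{proof}
The condition is clearly sufficient. For the converse, we may assume that $G$ is simply connected and apply Theorem \ref{th:solv}(2). A normal subgroup $G_0$ of $G$ is unimodular and solvable, so it cannot be Einstein with negative scalar curvature. Hence there is a closed left-invariant solution $\theta$ of \eqref{eq:WE}.

We apply Lemma \ref{lem:ident} to the Lie algebra of right-invariant fields, for which $\omega=0$. Equation \eqref{eq:I3} gives $\kappa|\theta|^2=0$. If $\theta\neq0$, then $\lambda=m|\theta|^2$, and the trace of \eqref{eq:WE} gives $\Scal=(n-1)m|\theta|^2>0$, which is impossible. So $\theta=0$ and $g$ is Einstein. By the two facts recalled at the beginning of this section, $g$ is flat.
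\end{proof}

Real hyperbolic space shows that unimodularity cannot be omitted. Groups with a co-compact lattice are unimodular \cite[Lemma 6.2]{Mi76}. Nilpotent groups are unimodular too, and they have no flat left-invariant metrics unless they are abelian \cite[Theorem 2.4]{Mi76}. We thus obtain two consequences.

\begin{co}
Let $M=\Gamma\backslash G$ be a compact conformal solvmanifold of dimension $n\geq3$ defined by a non-flat left-invariant metric on $G$. Then no non-empty open subset of $M$, or of any covering of $M$, carries a Weyl-Einstein structure.
\end{co}

\begin{co}
Let $G$ be a connected non-abelian nilpotent Lie group with a left-invariant metric $g$. Then no non-empty open subset of $(G,[g])$ carries a Weyl-Einstein structure.
\end{co}

\begin{thebibliography}{99}

\bibitem{AG02} V.~Apostolov, P.~Gauduchon, \emph{Selfdual Einstein Hermitian four-manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 203--243.

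\bibitem{AV26} R.~Araujo, N.~Valiyakath, \emph{Quasi-Einstein metrics on solvmanifolds}, arXiv:2612.35795.

\bibitem{BEG94} T.~N.~Bailey, M.~G.~Eastwood, A.~R.~Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{BMS} V.~del Barco, A.~Moroianu, A.~Schichl, \emph{Weyl-Einstein structures on conformal solvmanifolds}, arXiv:2203.13642.

\bibitem{Be87} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{CP99} D.~M.~J.~Calderbank, H.~Pedersen, \emph{Einstein-Weyl geometry}, Surveys in Differential Geometry VI, International Press, 1999, 387--423.

\bibitem{DK81} D.~DeTurck, J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.

\bibitem{Do82} I.~Dotti Miatello, \emph{Ricci curvature of left invariant metrics on solvable unimodular Lie groups}, Math. Z. \textbf{180} (1982), 257--263.

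\bibitem{ET97} M.~G.~Eastwood, K.~P.~Tod, \emph{Local constraints on Einstein-Weyl geometries}, J. Reine Angew. Math. \textbf{491} (1997), 183--198.

\bibitem{ET00} M.~G.~Eastwood, K.~P.~Tod, \emph{Local constraints on Einstein-Weyl geometries: the 3-dimensional case}, Ann. Global Anal. Geom. \textbf{18} (2000), 1--27.

\bibitem{Ga95} P.~Gauduchon, \emph{Structures de Weyl-Einstein, espaces de twisteurs et vari\'et\'es de type $S^1\times S^3$}, J. Reine Angew. Math. \textbf{469} (1995), 1--50.

\bibitem{Mi76} J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{Mo58} C.~B.~Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{Mu70} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

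\bibitem{PW22} P.~Petersen, W.~Wylie, \emph{Rigidity of homogeneous gradient soliton metrics and related equations}, arXiv:2007.11058.

\bibitem{To92} K.~P.~Tod, \emph{Compact 3-dimensional Einstein-Weyl structures}, J. London Math. Soc. (2) \textbf{45} (1992), 341--351.

\bibitem{Va26} N.~Valiyakath, \emph{On nilpotent and solvable quasi-Einstein manifolds}, J. Geom. Anal. \textbf{36} (2026).

\end{thebibliography}

\end{document}
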